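\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[T5,T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Uh}{\widehat{\mathcal{U}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\vn}[1]{{\fontencoding{T5}\selectfont #1}}

\begin{document}

\title[The Kudo--Araki--May algebra and M\`ui invariants]{The odd-primary
Kudo--Araki--May algebra\\ through a generating series in the M\`ui invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pengelley and Williams
that the dual of the algebraic Kudo--Araki--May algebra in length $n$ is, as an
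algebra over the Steenrod algebra, the ring of invariants of the $n\times n$
matrices over $\F$ of determinant $\pm1$. One dimension count gives this ring,
the monomial basis, and the redundancy of the negatively indexed relations. One
substitution identifies the Steenrod action, before any relations are imposed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be an odd prime. The lower-indexed operations $D_i$ of Steenrod and of
Dyer and Lashof satisfy universal relations, found by May \cite{May}, which
involve many operations that vanish on all spaces. Pengelley and Williams
\cite{PW} studied the algebra $\widetilde{\K}$ presented by the operations
$e_i=D_{2i}$, for $i$ even, and their Adem relations. They found a basis for it,
and proved that its dual in length $n$ is a ring of polynomial invariants,
compatibly with the Steenrod algebra \cite[Theorems 1.13 and 1.20]{PW}.

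Their proof first establishes the basis, by an induction that expresses
admissible Adem relations through inadmissible ones. It then computes Steenrod
operations on generators of the dual and compares these with known formulas for
the invariants. A further calculation shows that the resulting isomorphism is
compatible with the inclusion into the triangular invariants. We shall need none
of these steps. We evaluate a functional on the series $e(V_1)\cdots e(V_n)$,
where the $V_s$ are the M\`ui invariants. Functionals with symmetric values kill
all the relations, and the Dickson invariants supply as many of them as there
are monomials in an easily found spanning set. The Nishida formula turns out to
be the total Steenrod operation applied to the same series.

The ingredients have a long history. The invariants, and the facts in
Lemma~\ref{inv}, are due to Dickson \cite{Di} and M\`ui \cite{Mui}; for the
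leading monomials see also \vn{Ch\ohorn n} \cite[Section 3]{Ch}. Madsen
\cite{Mad} and May \cite{CLM} computed the dual of the Dyer--Lashof algebra.
Singer \cite{Si} and \vn{H\uhorn ng} and Sum \cite{HS} described the relations
of the lambda algebra by invariant theory. Closest to our setting, Kechagias
\cite[Theorem 4.15]{Ke}, extending work of M\`ui at the prime $2$, proved that
imposing the Dyer--Lashof relations is dual to an inclusion of rings of
invariants. Reading Adem relations as a symmetry and extracting them by residues
is the method of Bullett and Macdonald \cite{BM} and Steiner \cite{St}, and
Bisson and Joyal \cite{BJ} treat Nishida relations by generating series. From
\cite{PW} we take the residue calculation in Lemma~\ref{sym}, the series
\eqref{nish}, and the index estimates that Lemma~\ref{span} condenses. Our
contribution is the way these are combined. Everything we use about the
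relations and the invariants is proved below.

We begin with the algebras, treating all those of \cite{PW} at once.

\begin{definition}
Let $\Uh$ be the free associative $\F$--algebra on $e_0,e_1,e_2,\dots$, and put
$e_i=0$ for $i<0$. The monomial $e_I=e_{i_1}\cdots e_{i_n}$ has length $n$ and
degree $2\sum_s p^{s-1}i_s$, and its diagonal is
$\Delta e_I=\sum_{J+J'=I}e_J\otimes e_{J'}$. For $i,j\in\mathbb{Z}$ set
\begin{equation}\label{adem}
\Theta(i,j)=e_ie_j-\sum(-1)^{j+r}\binom{k-j-1}{r}e_le_k,
\end{equation}
summed over the integers $l,k,r\geq0$ with $l+pk=i+pj$ and $l=j-(p-1)r$. The
numerator of a binomial coefficient may be negative. The $\Theta(i,j)$ are the
\emph{full relations}, and those with $i,j\geq0$ are the \emph{Adem relations}.

For a positive divisor $m$ of $p-1$, let $\U(m)$ be the quotient of $\Uh$ by the
$e_i$ with $m\nmid i$, and let $\K(m)$ be the quotient of $\U(m)$ by the Adem
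relations. A subscript $n$ denotes the part of length $n$.
\end{definition}

The conditions of summation give $r=\frac{pk-i}{p-1}-j$, so \eqref{adem} is the
relation of \cite[Theorem 1.3]{PW}. Equivalently,
\begin{equation}\label{index}
k-i=(p-1)(r+j-k).
\end{equation}
Thus $l\equiv j$ and $k\equiv i \pmod{p-1}$, and $\Theta(i,j)$ vanishes in
$\U(m)$ unless $m$ divides both $i$ and $j$. For $m=1$, $2$, $p-1$ we therefore
recover the algebras $\widehat{\K}$, $\widetilde{\K}$, $\K$ of \cite{PW}, and
their free versions $\Uh$, $\widetilde{\U}$, $\U$.

Fix $m$ and put $h=\operatorname{lcm}(2,m)$. Fix also a length $n\geq1$, with
$n\geq2$ if $m$ is odd. (There are no relations in length one.)

\begin{definition}
The monomial $e_{i_1}\cdots e_{i_n}$ is \emph{basic} if $i_1$ is a nonnegative
multiple of $h$ and each $i_{s+1}-i_s$ is a nonnegative multiple of $p-1$.
\end{definition}

\begin{theorem}[proved in Section~\ref{sec-a}]\label{basis}
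The basic monomials form a basis of $\K(m)_n$. All the full relations hold in
$\K(m)$.
\end{theorem}

Next we pass to invariants. Let $S=\F[t_1,\dots,t_n]$, with each $t_s$ of degree
$2$, and let $W_s$ be the span of $t_1,\dots,t_s$. Let $T(m)$ be the triangular
group of substitutions $t_s\mapsto\lambda_st_s+w_s$ with $\lambda_s^m=1$ and
$w_s\in W_{s-1}$. Let $G(h)$ be the group of $g\in GL_n(\F)$ with
$(\det g)^h=1$.

\begin{definition}
Put
\[
F_s(X)=\prod_{w\in W_s}(X+w),\qquad V_s=F_{s-1}(t_s),\qquad L=V_1\cdots V_n,
\]
and let $(-1)^{s-a}c_{s,a}$ be the coefficient of $X^{p^a}$ in $F_s(X)$. With
$e(v)=\sum_ie_iv^i$, define a map from the graded dual $\Uh_n^*$ to $S$ by
\[
\omega(f)=\big\langle f,\;e(V_1)\cdots e(V_n)\big\rangle
=\sum_I\langle f,e_I\rangle\,V_1^{i_1}\cdots V_n^{i_n}.
\]
\end{definition}

The $V_s$ are algebraically independent, because $V_s$ involves $t_s$ and no
later variable. In view of the formula for $\Delta$, the map $\omega$ is an
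isomorphism of graded algebras from $\Uh_n^*$ onto $\F[V_1,\dots,V_n]$. We regard
the dual of any quotient of $\Uh_n$ as a subspace of $\Uh_n^*$.

\begin{theorem}[proved in Section~\ref{sec-a}]\label{dual}
The subspaces $\K(m)_n^*\subseteq\U(m)_n^*$ are subalgebras of $\Uh_n^*$, and
$\omega$ restricts to the isomorphisms in the commutative diagram
\[
\begin{CD}
\U(m)_n^* @>\cong>> S^{T(m)} @= \F[V_1^m,\dots,V_n^m]\\
@AAA @AAA @.\\
\K(m)_n^* @>\cong>> S^{G(h)} @= \F[L^h,c_{n,1},\dots,c_{n,n-1}].
\end{CD}
\]
The vertical maps are the inclusions, and the generators displayed in each row
are algebraically independent.
\end{theorem}

In particular $\Delta$ descends to $\K(m)$. It remains to bring in the Steenrod
algebra, whose action on the duals is defined as follows
\cite[Definition 1.17]{PW}.

\begin{definition}
The \emph{Nishida operators} $d_i*{}$ on $\Uh$, for $i\geq0$, are given by
$d_0*1=1$, by $d_i*1=0$ for $i>0$, and by
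\[
d_i*(e_jz)=\sum_{k\geq0}(-1)^{i-k}\binom{N}{i-k}e_{N-(p-1)k}\,(d_k*z),
\qquad N=i+\frac{j-i}{p},
\]
the right side being zero if $N$ is not an integer. For $f\in\Uh_n^*$ of degree
$2q$, put $\langle d_if,z\rangle=\langle f,d_i*z\rangle$ and
$P^jf=(-1)^{q-j}d_{q-j}f$, where $d_i=0$ for $i<0$.
\end{definition}

\begin{theorem}[proved in Section~\ref{sec-b}]\label{steenrod}
For all $f\in\Uh_n^*$ and all $j$, we have $\omega(P^jf)=P^j\omega(f)$.
Consequently the Nishida operators descend to $\U(m)$ and $\K(m)$, and the
diagram of Theorem~\ref{dual} is one of unstable algebras over the Steenrod
algebra.
\end{theorem}

For $m=2$, Theorems~\ref{dual} and~\ref{steenrod} give
\cite[Theorems 1.19--1.21]{PW}, since $T(2)$ and $G(2)$ are the groups called
$\widetilde{T}_n$ and $\widetilde{SL}_n$ there. For $m=1,2,p-1$,
Theorem~\ref{basis} gives \cite[Theorems 1.13 and 1.14]{PW}. Theorem~\ref{steenrod}
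also answers a question left open in \cite[Section 1]{PW}: the isomorphism
between $\U_n^*$ and the invariants of the full triangular group does respect
the Steenrod actions.

\section{Proofs of Theorem~\ref{basis} and Theorem~\ref{dual}}\label{sec-a}

We bound the size of $\K(m)_n$ from above in the first lemma, and from below by
means of the other two.

\begin{lemma}\label{span}
The basic monomials span $\K(m)_n$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Give $e_I$ the weight $\sum_s2^{ni_s+s}$. It suffices to
write a nonbasic monomial, with indices divisible by $m$, in terms of monomials
of smaller weight.

Such a monomial has adjacent factors $e_ie_j$, say in positions $s$ and $s+1$,
for which either $j$ is odd or $j-i$ is not a nonnegative multiple of $p-1$.
Apply the Adem relation $\Theta(i,j)$ there, and consider a nonzero term $e_le_k$
of the sum in \eqref{adem}. It has $l\leq j$, and there are three cases.
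\begin{enumerate}
\item If $k<j$, the new exponents $nl+s$ and $nk+s+1$ are both less than the old
exponent $nj+s+1$. So the weight drops.
\item If $k>j$, the binomial coefficient forces $r\leq k-j-1$, so $k<i$ by
\eqref{index}. Then $l<k<i$, and both new exponents are less than the old
exponent $ni+s$. Again the weight drops.
\item If $k=j$, then $l=i$ and $j-i=(p-1)r$, so $j$ is odd by our choice of
factors. The term is $(-1)^{j+r}\binom{-1}{r}e_ie_j=-e_ie_j$.
\end{enumerate}
Hence the monomial, or twice the monomial, is a combination of monomials of
smaller weight. As $p$ is odd, this is enough.
\end{proof}

From here on we write
\[
\varphi(a,b)=a^p-ab^{p-1}=\prod_{\lambda\in\F}(a+\lambda b).
\]
By induction on $s$, the polynomial $F_s$ is a monic $S$--linear combination of
$X^{p^s},\dots,X^p,X$. Indeed, this property makes $F_{s-1}$ an $\F$--linear
function, so that
\begin{equation}\label{rec}
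F_s(X)=\prod_{\lambda\in\F}F_{s-1}(X+\lambda t_s)
=\varphi\big(F_{s-1}(X),V_s\big).
\end{equation}
We order monomials in the $V_s$ lexicographically, comparing the exponents of
$V_n$ first, then those of $V_{n-1}$, and so on.

\begin{lemma}[Dickson, M\`ui]\label{inv}\leavevmode

{\rm(a)} $S^{T(m)}=\F[V_1^m,\dots,V_n^m]$.

{\rm(b)} The products $L^{hb_0}c_{n,1}^{b_1}\cdots c_{n,n-1}^{b_{n-1}}$, with all
$b_a\geq0$, are $G(h)$--invariant. Their leading monomials are distinct, and are
exactly the $V_1^{i_1}\cdots V_n^{i_n}$ for which $e_I$ is basic.
\end{lemma}

\begin{proof}
(a) A triangular substitution fixes $F_{s-1}$, and so multiplies
$V_s=F_{s-1}(t_s)$ by $\lambda_s$. It is therefore enough to show that every
$T(1)$--invariant $g$ is a polynomial in the $V_s$. We induct on $n$ and on
degree. The polynomial $g_0=g|_{t_n=0}$ is an invariant in $n-1$ variables, so it
lies in $\F[V_1,\dots,V_{n-1}]$. The invariant $g-g_0$ is divisible by $t_n$,
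hence by every $t_n+w$ with $w\in W_{n-1}$, hence by $V_n$. The quotient is an
invariant of lower degree.

(b) The group $GL_n(\F)$ permutes $W_n$, so it fixes each $c_{n,a}$. Row
operations turn the matrix $(t_r^{p^{s-1}})_{s,r}$ into the triangular matrix
$(F_{s-1}(t_r))_{s,r}$. Thus $L=\det(t_r^{p^{s-1}})$, and a linear substitution
multiplies $L$ by its determinant. This proves invariance.

By \eqref{rec}, for $0\leq a<n$ we have
\[
c_{n,a}=c_{n-1,a}V_n^{p-1}+c_{n-1,a-1}^p,
\]
where $c_{s,s}=1$ and $c_{s,-1}=0$. By induction, $c_{n,a}$ is a polynomial in
the $V_s$ with leading term $(V_{a+1}\cdots V_n)^{p-1}$. The leading monomial of
the given product therefore has $i_1=hb_0$ and $i_{a+1}-i_a=(p-1)b_a$.
\end{proof}

\begin{lemma}\label{sym}
If $f\in\Uh_n^*$ and $\omega(f)$ is symmetric in $t_1,\dots,t_n$, then $f$
annihilates $e_A\Theta(i,j)e_B$ for all $i,j\in\mathbb{Z}$ and all monomials
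$e_A$, $e_B$ of total length $n-2$.
\end{lemma}

(The relations in positions $s$ and $s+1$ come from transposing $t_s$ and
$t_{s+1}$.)

\begin{proof}
Let $e_A$ have length $s-1$, and put $u=F_{s-1}(t_s)$ and $v=F_{s-1}(t_{s+1})$.
Then $V_s=u$ and $V_{s+1}=\varphi(v,u)$, by \eqref{rec}. Transposing $t_s$ and
$t_{s+1}$ interchanges $u$ and $v$ and fixes the other $n-2$ M\`ui invariants.
Together with $u$ and $v$, these are algebraically independent, since each
element of the list $V_1,\dots,V_{s-1},u,v,V_{s+2},\dots,V_n$ introduces a new
variable.

Write $f_{l,k}=\langle f,e_Ae_le_ke_B\rangle$. Comparing coefficients of the
monomial with exponents $A,B$ in those other invariants, we find that
$\sum f_{l,k}\,u^l\varphi(v,u)^k$ is symmetric in $u$ and $v$. Take its
homogeneous part with $l+pk=i+pj$ and set $u=1$. With $y=v^p-v$, this gives
\begin{equation}\label{two}
\sum_{l+pk=i+pj}f_{l,k}\,y^k=\sum_{l+pk=i+pj}f_{l,k}\,v^l(1-v^{p-1})^k .
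\end{equation}

In $\F((v))$ the residue of $-y^a$, that is, its coefficient of $v^{-1}$, is $1$
for $a=-1$ and $0$ otherwise. To see this, work in $\mathbb{Z}((v))$, where $y$
is a unit. There $y'/y$ has residue $1$, while $(a+1)y^ay'$ is a derivative and
has residue $0$. Now reduce modulo $p$, where $y'=-1$.

Multiply \eqref{two} by $-y^{-j-1}=(-1)^jv^{-j-1}(1-v^{p-1})^{-j-1}$ and take
residues. The left side gives $f_{i,j}$, which is zero if $i$ or $j$ is negative.
On the right, $f_{l,k}$ is multiplied by the coefficient of $v^{j-l}$ in
$(-1)^j(1-v^{p-1})^{k-j-1}$. This is $(-1)^{j+r}\binom{k-j-1}{r}$ if
$j-l=(p-1)r$ with $r\geq0$, and is zero otherwise. By \eqref{adem}, we have shown
that $\langle f,e_A\Theta(i,j)e_B\rangle=0$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{basis} and Theorem~\ref{dual}]
By its definition, $\omega$ carries $\U(m)_n^*$ onto $\F[V_1^m,\dots,V_n^m]$,
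which is $S^{T(m)}$ by Lemma~\ref{inv}(a).

Let $\K'$ be the quotient of $\K(m)$ by the full relations. The group $G(h)$
contains $T(m)$, and it contains the permutation matrices because $h$ is even.
Every $G(h)$--invariant is therefore $\omega(f)$ for some $f\in\U(m)_n^*$, and by
Lemma~\ref{sym} this $f$ lies in $(\K'_n)^*$. With Lemma~\ref{inv}(b) we obtain
\[
\F[L^h,c_{n,1},\dots,c_{n,n-1}]\;\subseteq\;S^{G(h)}\;\subseteq\;
\omega\big((\K'_n)^*\big)\;\subseteq\;\omega\big(\K(m)_n^*\big).
\]
Fix a degree, and let $b$ be the number of basic monomials in it. The first space
has dimension $b$ in this degree by Lemma~\ref{inv}(b), which also shows that its
generators are algebraically independent. The last has dimension at most $b$ by
Lemma~\ref{span}. So all the inclusions are equalities. This proves
Theorem~\ref{dual}, and shows that the basic monomials are linearly independent
and that $\K'_n=\K(m)_n$. For $n=2$, the last equality says that the full
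relations hold in $\K(m)$.
\end{proof}

\begin{remark}
(1) Take $m=1$ and $n=2$. The proof shows that $f$ annihilates the Adem relations
exactly when $\omega(f)$ is symmetric. So the Adem relations, the full relations,
and the coefficients of
\[
e(u)e(\varphi(v,u))-e(v)e(\varphi(u,v))
\]
all span the same space. The last are May's relations \cite[Theorem 1.2]{PW}.
Also $\omega(\widehat{\K}_2^*)=\F[V_1^2V_2^2,\,V_2^{p-1}+V_1^{p(p-1)}]$. Hence
$e_ie_j=0$ in $\widehat{\K}$ unless $i$ and $j$ are even and congruent modulo
$p-1$, which is \cite[Proposition 1.12]{PW}.

(2) For $m=2$, our isomorphism is the one that \cite{PW} defines on generators.
As polynomials in the $t_s$, the $c_{n,a}$ with $1\leq a<n$ have degrees
$p^n-p^a$, which are divisible by $p$, while the degree $2(1+p+\dots+p^{n-1})$ of
$L^2$ is not. Moreover $L^{2p}$ and all $c_{n,a}c_{n,a'}$ have degree greater
than $p^n$. So $S^{G(2)}$ is one-dimensional in the degree of each generator. By
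their leading terms, $L^2$ and $c_{n,a}$ correspond to the duals of the basis
elements $e_2^n$ and $e_0^ae_{p-1}^{n-a}$.
\end{remark}

\section{Proof of Theorem~\ref{steenrod}}\label{sec-b}

We put both actions into generating form, using a new variable $u$. Let
$\St\colon S\to S[u]$ be the ring homomorphism that sends every linear form $t$
to $\varphi(t,u)=t^p-u^{p-1}t$. For $g\in S$ of degree $2q$, the Cartan formula
gives
\begin{equation}\label{total}
\St(g)=\sum_{i\geq0}(-1)^iu^{(p-1)i}P^{q-i}g .
\end{equation}
Its value on $V_s$ is given by an identity of M\`ui \cite{Mui}, which follows
from the linearity of $F_{s-1}$:
\begin{equation}\label{stv}
\begin{split}
\St(V_s)&=\prod_{w\in W_{s-1}}\;\prod_{\lambda\in\F}(t_s+w+\lambda u)\\
&=\prod_{\lambda\in\F}\big(V_s+\lambda F_{s-1}(u)\big)
=\varphi\big(V_s,F_{s-1}(u)\big).
\end{split}
\end{equation}

For the Nishida operators, put $\delta(u)=\sum_{i\geq0}u^{(p-1)i}d_i$. Then
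$\delta(u)*1=1$, and for $z\in\Uh$,
\begin{equation}\label{nish}
\delta(u)*\big(e(v)z\big)
=e\big(\varphi(v,u)\big)\,\big(\delta(\varphi(u,v))*z\big).
\end{equation}
Indeed, with $N=a+(p-1)k$, the right side is the sum over $a,k\geq0$ of
$e_a\,(d_k*z)$ multiplied by
\[
v^au^{(p-1)k}(v^{p-1}-u^{p-1})^N
=\sum_i(-1)^{i-k}\binom{N}{i-k}u^{(p-1)i}v^{pN-(p-1)i}.
\]
So the coefficient of $u^{(p-1)i}v^j$ in \eqref{nish} is the defining formula for
$d_i*(e_jz)$.

\begin{proof}[Proof of Theorem~\ref{steenrod}]
Substitute $F_{s-1}(u)$ for $u$ and $V_s$ for $v$ in \eqref{nish}. By \eqref{stv}
and \eqref{rec}, the result is
\[
\delta(F_{s-1}(u))*\big(e(V_s)z\big)=e(\St V_s)\,\big(\delta(F_s(u))*z\big).
\]
By linearity this also holds when $z$ is a power series in $t_1,\dots,t_n$ with
coefficients in $\Uh$. Since $F_0(u)=u$, applying it for $s=1,\dots,n$ in turn
yields
\[
\delta(u)*\big(e(V_1)\cdots e(V_n)\big)=e(\St V_1)\cdots e(\St V_n).
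\]
Pair both sides with $f\in\Uh_n^*$ of degree $2q$. As $\St$ is a ring
homomorphism, we get
\[
\sum_{i\geq0}u^{(p-1)i}\,\omega(d_if)=\St\big(\omega(f)\big).
\]
Comparison with \eqref{total} gives $\omega(d_if)=(-1)^iP^{q-i}\omega(f)$ for
every $i\geq0$. This is the asserted formula $\omega(P^jf)=P^j\omega(f)$.

Finally, $\St$ commutes with linear substitutions in the $t_s$, so $S^{T(m)}$ and
$S^{G(h)}$ are unstable subalgebras of $S$ over the Steenrod algebra. By
Theorem~\ref{dual}, the subspaces $\U(m)_n^*$ and $\K(m)_n^*$ are then stable
under all the $d_i$. Dually, the Nishida operators descend to $\U(m)_n$ and
$\K(m)_n$. (In length one the two quotients coincide, and the argument for
$\U(m)_1$ applies for every $m$.) Since the isomorphisms of Theorem~\ref{dual}
are multiplicative and commute with every $P^j$, both duals are unstable algebras
over the Steenrod algebra, and the isomorphisms respect this structure.
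\end{proof}

\end{document}
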